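# The sharp mixing time of the down-up walk on matchings of a fixed size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jain, Perkins, Sah and Sawhney conjectured that the down-up walk on matchings of size $k\le(1-\delta)m^*$ mixes in $O(n\log n)$ steps on bounded-degree graphs, where $m^*$ is the matching number. The best previous bound, due to Jain and Mizgerd, was $O(n^6k)$. We determine the worst-case order for every $\delta$. It is $\Theta(n\log n)$ for $\delta>1/3$, and $\Theta(n^{2-1/L})$ with $L=\lfloor1/\delta\rfloor-1$ for $\delta\le1/3$. So the conjecture holds exactly when $\delta>1/3$. For the heat-bath version of the walk we prove the conjectured bound for every $\delta$. Without a degree bound, we improve the exponent $4/\delta+O(1)$ of Jain and Mizgerd to $2/\delta+O(1)$, and show that the correct exponent for bipartite graphs is $1/\delta+O(1)$.

## 1. Introduction

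Let $G$ be a simple graph with $n$ vertices, $m$ edges, matching number $m^*$ and maximum degree at most $\Delta$, where $\Delta\ge2$. Let $\mathcal M_j$ be the set of matchings of size $j$, and put $N_j=|\mathcal M_j|$. An edge is *free* for a matching $S$ if $S$ covers neither of its endpoints. Let $F(S)$ be the number of free edges.

We study two chains on $\mathcal M_k$. Both are reversible for the uniform law $\pi$.

* The **down-up walk** $P$ of [JPSS, JM] picks $e\in M$ and $e'\in E(G)$ uniformly. It moves to $M-e+e'$ if $e'$ is free for $M-e$, and otherwise stays at $M$.
* The **heat-bath walk** $Q$ picks $e\in M$ uniformly and replaces it by a uniform free edge of $M-e$.

Write $t_{\rm mix}(\cdot,\varepsilon)$ for the worst-start total variation mixing time, with $0<\varepsilon\le1/4$ and default value $\varepsilon=1/4$. Write $t_{\rm rel}$ for the inverse spectral gap.

### Previous results

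Let $1\le k\le(1-\delta)m^*$. Jain, Perkins, Sah and Sawhney [JPSS, Conjecture 1.4] conjectured that $t_{\rm mix}(P,\varepsilon)=O_{\Delta,\delta}(n\log(n/\varepsilon))$. Jain and Mizgerd [JM] proved
$$t_{\rm mix}(P,\varepsilon)=O\big(n^{4/\delta}m^4k\log\tfrac1\varepsilon\big)\quad\text{and}\quad t_{\rm mix}(P,\varepsilon)=O_{\Delta,\delta}\big(n^6k\log\tfrac1\varepsilon\big).$$
To my knowledge these are the best known bounds in this range. Optimal bounds were known at low density, by applying results on independent sets [BD, JMPV] to the line graph. The near-linear bounds for the monomer-dimer model [CLV, CFJ+, MY] concern chains that change the size of the matching.

### New results

Fix $\delta\in(0,1)$ and put
$$L=\max\{1,\lfloor1/\delta\rfloor-1\}.$$

**Theorem 1.** There is a constant $a(\delta)$ such that, for every $G$ and every $1\le k\le(1-\delta)m^*$, the following hold with $C=\Delta^{a(\delta)}$.

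(a) $t_{\rm mix}(P,\varepsilon)\le C\big(k\log(k/\varepsilon)+k^{2-1/L}\log^{1/L}(1/\varepsilon)\big)$, and $t_{\rm rel}(P)\le Ck$.

(b) $t_{\rm mix}(Q,\varepsilon)\le Ck\log(k/\varepsilon)$.

**Theorem 2.** For all large $n$, each of the following holds for some $n$-vertex bipartite graph and some $k\le(1-\delta)m^*$.

(a) If $\delta\le1/3$, then $t_{\rm mix}(P)=\Omega_\delta(n^{2-1/L})$, with maximum degree 2.

(b) Both walks have mixing time $\Omega_\delta(n\log n)$, with maximum degree 1.

(c) If $\delta<1/2$, then $t_{\rm mix}(P)=\Omega_\delta(n^{\lceil1/\delta\rceil+1})$.

Part (b) is classical and is included for completeness. For fixed $\Delta$ and $\delta$, the worst-case mixing times are therefore as follows.

| | $\delta>1/3$ | $\delta\le1/3$ |
|---|---|---|
| $P$ | $\Theta(n\log n)$ | $\Theta(n^{2-1/L})$ |
| $Q$ | $\Theta(n\log n)$ | $\Theta(n\log n)$ |

In particular the two conventions can differ by a polynomial factor, contrary to a footnote in [JM].

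**Theorem 3.** Let $1\le k<m^*$ and $\rho=N_k/N_{k+1}$. Then $t_{\rm rel}(P)\le36mk^2\rho(1+\rho)$. If $G$ is bipartite, then also $t_{\rm rel}(P)\le144mk^2n^2\rho$. Consequently, for $k\le(1-\delta)m^*$,
$$t_{\rm mix}(P,\varepsilon)=O_\delta\big(\Delta^{2L}mk^2(k\log n+\log\tfrac1\varepsilon)\big),$$
and for bipartite graphs $\Delta^{2L}$ may be replaced by $\Delta^Ln^2$.

For $\delta<1/2$ this gives $O_\delta(n^{2/\delta+3}\log n)$ on all graphs and $O_\delta(n^{1/\delta+6}\log n)$ on bipartite graphs. By Theorem 2(c), the bipartite exponent is sharp up to an additive constant. I do not determine whether the same exponent holds for non-bipartite graphs of unbounded degree.

### Methods and credit

The main step is a log-Sobolev inequality for $Q$. As observed in [JM], the condition $k\le(1-\delta)m^*$ is not preserved by conditioning. We instead work with the monomer-dimer model restricted to size *at most* $k$, since this family is closed under conditioning. We transfer the resulting inequality to $\mathcal M_k$ by extending functions along short augmenting paths. The walk $P$ is much slower than $Q$ only when free edges are scarce, and a separate argument bounds the time needed to create them.

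The unwinding and encoding of components are due to Jerrum and Sinclair [JS]. Short augmenting paths are used in [JM], and odd paths are treated by a Bernoulli–Laplace argument in [DLMV, JM]. Section 4 follows the martingale method of Lu and Yau [LY] and the component-flipping coupling of [CFJ+], which we modify to respect the size cap.

## 2. Preliminaries

We use the following standard facts.

* **(F1)** [LP] Consider a symmetric chain on $N$ states with nonnegative spectrum, second eigenvalue $\lambda_2$, and worst-start distance $d(t)$. Then $t_{\rm mix}(\varepsilon)\le\lceil t_{\rm rel}\log(N/\varepsilon)\rceil$, $\;d(jt)\le(2d(t))^j$, and $\lambda_2^t\le2d(t)$.
* **(F2)** For $g\ge0$ we have $\operatorname{Ent}(g^2)\ge\operatorname{Var}(g)$. On two points with masses $p,q$, we have $\operatorname{Ent}(g^2)\le\frac{pq}{\min(p,q)}(g(1)-g(0))^2$. This weakens the sharp constant $pq\log(p/q)/(p-q)$ of [DSC].
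* **(F3)** [DSh] If $\sigma$ is a uniform $j$-subset of a $2j$-set, then $\operatorname{Var}g\le\frac1{4j}\mathbb E\sum_{x\in\sigma,\,y\notin\sigma}(g(\sigma-x+y)-g(\sigma))^2$.
* **(F4)** [HL] The sequence $(N_j)$ is log-concave.

### Dirichlet forms

If $|M\cap M'|=k-1$, then $P(M,M')=\frac1{km}$ and $Q(M,M')=\frac1{kF(M\cap M')}$. Put
$$\mathcal E_P(f)=\frac1{N_k}\sum_{\{M,M'\}}P(M,M')(f(M)-f(M'))^2,$$
and define $\mathcal E_Q$ likewise. Then $\mathcal E_P\le\mathcal E_Q$. If $\bar f_S$ is the average of $f(S+e)$ over the free edges $e$ of $S$, then
$$kN_k\,\mathcal E_Q(f)=\sum_{S\in\mathcal M_{k-1}}\ \sum_{e\text{ free for }S}(f(S+e)-\bar f_S)^2.\tag{1}$$
Hence $\mathcal E_Q(f)\le\mathbb E_\pi f^2$, and both chains have nonnegative spectrum.

A *slide* replaces an edge of a matching by an adjacent edge, producing another matching. Extend $f:\mathcal M_k\to\mathbb R$ to $X\in\mathcal M_{k+1}$ by $f(X)=\frac1{k+1}\sum_{e\in X}f(X-e)$. Define
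$$A=\sum_{X\in\mathcal M_{k+1}}\sum_{e\in X}(f(X)-f(X-e))^2,\qquad B=\sum_{\text{slides }\{M,M'\}\subseteq\mathcal M_k}(f(M)-f(M'))^2.$$
A transition $\{M,M'\}$ that is not a slide has $M\cup M'\in\mathcal M_{k+1}$. Also, each edge meets fewer than $2\Delta$ others. These facts and (1) give
$$(k+1)A+B=kmN_k\,\mathcal E_P(f),\qquad B\le4\Delta kN_k\,\mathcal E_Q(f).\tag{2}$$

### Short paths

A *short path* for a matching $S$ is an $S$-augmenting path containing at most $L$ edges of $S$. Free edges are short paths. Put $\gamma=\frac\delta{1-\delta}-\frac1{L+1}$, which is positive because $L+2>1/\delta$.

**Lemma 4.** Let $k\le(1-\delta)m^*$. Every matching $S$ with $|S|\le k$ has at least $\gamma k$ vertex-disjoint short paths. Moreover $N_k/N_{k+1}\le4\Delta^L/\gamma$.

*Proof.* The symmetric difference of $S$ with a maximum matching contains at least $m^*-k\ge\delta k/(1-\delta)$ disjoint augmenting paths. At most $k/(L+1)$ of them contain more than $L$ edges of $S$.

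For the second claim, count pairs $(S,R)$ with $S\in\mathcal M_k$ and $R$ short for $S$. There are at least $\gamma kN_k$ pairs. Given $S\oplus R$, there are at most $(k+1)\sum_{i\le L}\Delta^i\le4k\Delta^L$ choices for $R$. ∎

### Unwinding

Let $X,Y$ be matchings, and let $X+Y$ be their multiset sum. A component $D$ of $X\oplus Y$ is *heavy*, *light* or *balanced* according as $|D\cap X|-|D\cap Y|$ is $1$, $-1$ or $0$. *Flipping* $D$ replaces $(X,Y)$ by $(X\oplus D,Y\oplus D)$.

Suppose $D$ is not light. Fix a listing $x_1,y_1,x_2,\dots$ of its edges in consecutive order, with $x_i\in X$ and $y_i\in Y$. The listing ends at $x_\ell$ if $D$ is heavy and at $y_\ell$ if $D$ is balanced. Put
$$Z_i=X-\{x_1,\dots,x_i\}+\{y_1,\dots,y_{i-1}\}.$$
The *unwinding* of $(X,Y,D)$ is the sequence $X,Z_1,\dots,Z_\ell$, followed by $Z_\ell+y_\ell$ if $D$ is balanced. It ends at $X\oplus D$. Its *moves* are one deletion, $\ell-1$ slides and at most one insertion, so there are at most $\min(|D|,|X|+1)$ of them.

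Each move $Z\to Z'$ receives a *code* $W$:

* for the deletion, $W=Y$;
* for the insertion, $W=Y\oplus D$;
* for the slide $Z_i\to Z_{i+1}$, $W=Y-\{y_1,\dots,y_i\}+\{x_1,\dots,x_i\}$. If $D$ is a cycle, we omit $x_1$ and call the slide *cyclic*.

**Lemma 5.** The code is a matching. It has size $|Y|-1$ for a cyclic slide and size $|Y|$ otherwise. The triple $(X,Y,D)$ is determined by the directed move, its code, and whether it is a cyclic slide.

*Proof.* The first two claims follow from the construction. Except for cyclic slides, $X+Y=(Z\cup Z')+W$. For a cyclic slide the right side lacks only $x_1$, which joins the ends of the path containing $Z\oplus Z'$. So $X+Y$ is determined, and $D$ is its component containing $Z\oplus Z'$. Off $D$, the matching $X$ agrees with $Z$. On $D$ it is determined by alternation, since removed edges belong to $X$ and inserted edges to $Y$. ∎

## 3. Proof of Theorem 3

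Let $X,Y$ be independent and uniform in $\mathcal M_{k+1}$. They have the same conditional law given $X+Y$, so
$$\operatorname{Var}f(X)=\tfrac12\mathbb E(f(X)-f(Y))^2\le2\,\mathbb E\operatorname{Var}(f(X)\mid X+Y).$$
Given $X+Y$, the balanced components are oriented by independent fair bits. Independently, the heavy paths form a uniform $j$-subset of the $2j$ odd paths. Apply tensorization of variance, using (F3) for the odd paths. If $X'=X\oplus D\oplus D'$ with $D$ heavy and $D'$ light, then
$$(f(X)-f(X'))^2\le2(f(X)-f(X\oplus D))^2+2(f(X')-f(X'\oplus D'))^2.$$
After summing over $D,D'$, the two terms have equal expectations, and each heavy path occurs $j$ times. Therefore
$$\operatorname{Var}f(X)\le2\,\mathbb E\sum_{D\text{ not light}}(f(X\oplus D)-f(X))^2.$$

Apply Cauchy–Schwarz along each unwinding, which has at most $k+2\le3k$ moves. Let $K$ bound the number of codes of any given cyclic slide; we may take $K=N_k$. By Lemma 5, each undirected move is used at most $2(N_{k+1}+K)$ times. Hence
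$$\operatorname{Var}f(X)\le12k\Big(1+\frac K{N_{k+1}}\Big)\frac{A+B}{N_{k+1}}.$$

Now take $Y$ uniform in $\mathcal M_k$ instead, and let $D$ be a uniform heavy path. There are $j+1$ heavy paths and $j$ light paths for some $j\ge0$. The flipped pair arises from exactly $j+1$ triples, so $X\oplus D$ has law $\pi$. Lemma 5 gives
$$\mathbb E(f(X\oplus D)-f(X))^2\le6k(A+B)/N_{k+1}.$$
Since $\operatorname{Var}_\pi f$ is at most twice the sum of the last two bounds, (2) yields
$$t_{\rm rel}(P)\le36mk^2\rho\,(1+K/N_{k+1}).\tag{3}$$
Taking $K=N_k$ proves the first claim.

**Bipartite graphs.** We choose the listing of each cycle carefully. Let $z(U)=\sum\rho^{|M|}$, summed over all matchings that miss the vertex set $U$. For left vertices $w,w'$ and right vertices $v,v'$ with $w'v\in E(G)$, we claim
$$z(w,v)\,z(w',v')\le\frac3\rho\,z(\emptyset)\,z(w,v').\tag{4}$$
Inequalities of this kind appear in [JSV].

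Inserting the edge $w'v$ shows that $z(w',v)\le z(\emptyset)/\rho$. This proves (4) if $w=w'$ or $v=v'$. Otherwise the same insertion gives $z(w,v,w',v')\le z(w,v')/\rho$.

Take $W_1$ missing $w,v$ and $W_2$ missing $w',v'$. By parity, the path of $W_1\oplus W_2$ starting at $w$ avoids $v'$, and the path starting at $v$ avoids $w'$. These paths may be trivial or equal. If the first ends at $w'$, flip it. Otherwise, if the second ends at $v'$, flip that one. In the remaining case flip their union. Each of the three maps is injective and preserves weight, so
$$z(w,v)z(w',v')\le2z(w',v)z(w,v')+z(\emptyset)z(w,v,w',v').$$
This proves (4).

Given a cycle $D$, choose a left vertex $w$ and a right vertex $v$ on $D$ maximizing $z(w,v)$. Let $w'$ be a neighbour of $v$ on $D$. By (4), $z(w',v')\le3z(\emptyset)/\rho$ for every right vertex $v'$ of $D$. List $D$ so that $x_1$ and $y_1$ meet at $w'$.

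The code of a cyclic slide then misses $w'$ and the right vertex $v'=y_i\cap x_{i+1}$, which the slide determines. By (F4), $z(\emptyset)\le n\rho^{k+1}N_{k+1}$. So each of the at most $n$ possible vertices $w'$ accounts for at most $\rho^{-k}z(w',v')\le3nN_{k+1}$ codes. Taking $K=3n^2N_{k+1}$ in (3) proves the second claim.

The mixing bounds follow from (F1), Lemma 4 and $N_k\le m^k$. ∎

## 4. The monomer-dimer model with a size cap

Fix $\lambda\ge1$. In this section $C$ denotes quantities bounded by an absolute power of $\lambda\Delta$. For a subgraph $H$ of $G$ and an integer $b\ge1$, let
$$\mu_{H,b}(M)\propto\lambda^{|M|}\mathbf 1\{|M|\le b\}$$
on the matchings of $H$. Put $|\nabla f|^2(Z)=\sum_{g\in Z}(f(Z)-f(Z-g))^2$.

To *query* a vertex is to reveal its partner in $W\sim\mu_{H,b}$, or that it has none. We use the following observation.

> $(*)$ Given any earlier answers, a vertex not yet known to be covered is uncovered with probability at least $\eta=1/(1+\lambda\Delta)$.

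Indeed, deleting its edge respects the cap and the earlier answers. This map is at most $\Delta$-to-one and divides the weight by $\lambda$.

**Lemma 6.** Let $\mu=\mu_{H,b}$ and $p_e=\mu(e\in M)$. Put $\partial_ef=\mu(f^2\mid e\in M)^{1/2}-\mu(f^2\mid e\notin M)^{1/2}$. Then
$$\sum_{e\in E(H)}p_e(1-p_e)(\partial_ef)^2\le C\sum_{Z\ne\emptyset}\mu(Z)\frac b{|Z|}|\nabla f|^2(Z).$$

*Proof.* **Step 1: a coupling that respects the cap.** Let $X,Y\sim\mu$ be independent. The term for $e$ equals
$$\big(\|f(X)\mathbf 1_{e\in X\setminus Y}\|_2-\|f(X)\mathbf 1_{e\in Y\setminus X}\|_2\big)^2.\tag{5}$$
A *fibre* is the set of pairs with a given sum $X+Y$. The measure $\mu\otimes\mu$ is constant on each fibre. Suppose a fibre has $r$ odd paths, and let $h=h(X,Y)$ count the heavy ones. The two size caps amount to $a\le h\le r-a$, for an integer $a\ge0$ depending on the fibre.

Each component $D$ splits the fibre into two halves, according to its orientation. We construct a doubly stochastic kernel from one half to the other. If $D$ is balanced, flip $D$. If $D$ is odd, start from the half where $D$ is heavy. When $a=0$, again just flip $D$.

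Suppose $D$ is odd and $a\ge1$. Fix the balanced components, and let $i$ count the heavy paths other than $D$. The starting half has $a-1\le i\le r-a-1$, and the other half has $a\le i\le r-a$. Put
$$\beta=\binom{r-1}{a-1}=\binom{r-1}{r-a},$$
the least value of $\binom{r-1}i$ on these ranges. Flip $D$. With probability $\beta/\binom{r-1}i$, also flip a uniform one, $D'$, of the $r-1-i\ge a$ paths that were light.

Start with unit mass on each pair. The kernel moves mass $\beta$ from each level $i$ to level $i+1$. It therefore leaves mass $\binom{r-1}i$ on each level $a\le i\le r-a$, spread uniformly by symmetry. So it is doubly stochastic. A particular double flip, ending at $(X',Y')$, has probability
$$\frac\beta{\binom{r-1}i(r-1-i)}=\frac\beta{\binom{r-1}{i+1}(i+1)}\le\frac1{h(X',Y')}.$$

For an edge $e$, use in each fibre the kernel of the component containing $e$. This couples the two measures in (5). By the triangle inequality in $L^2$, (5) is at most the integral of $(f(X)-f(X'))^2$ under this coupling. Split each double flip at the smaller matching $X\oplus D=X'\oplus D'$.

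Now sum over $e$. Each component $D$ is used $|D|$ times, and $\sum_D|D|\le2b$. We obtain
$$\sum_ep_e(1-p_e)(\partial_ef)^2\le2\,\mathbb E\sum_{D\text{ not light}}\Big(|D|+\frac{4b}{1+h}\Big)(f(X\oplus D)-f(X))^2.\tag{6}$$

**Step 2: congestion.** Apply Cauchy–Schwarz along each unwinding, at the cost of a factor $|D|$. All intermediate matchings and codes have size at most $b$. Fix a move $Z\to Z'$. For a matching $W$, define:

* $s(W)$, the number of edges in those components of $Z\oplus W$ that contain one of the at most three vertices of $Z\oplus Z'$;
* $I(W)$, the number of edges of $Z$ that are free for $W$.

Suppose $(X,Y,D)$ uses this move with code $W$. Then $Z\oplus W$ is $X\oplus Y$ with at most two edges of $D$ removed. What remains of $D$ has at most two pieces, each containing a vertex of $Z\oplus Z'$. Every edge counted by $I$ is a component of $Z\oplus W$, so all but at most two of them are heavy paths of $X\oplus Y$. Hence
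$$\mu(X)\mu(Y)\le\lambda^2\mu(Z)\mu(W),\qquad|D|\le2+s,\qquad1+h\ge(1+I)/3.$$
By Lemma 5, the total coefficient of $(f(Z)-f(Z'))^2$ is at most
$$C\mu(Z)\,\mathbb E_{W\sim\mu}\Big[(2+s)^2+\frac{b(2+s)}{1+I}\Big].\tag{7}$$

The component of a vertex in $Z\oplus W$ is traced by two alternating walks. By $(*)$, each new query ends the current walk with probability at least $\eta$. Hence $\mathbb Es^2\le C$.

To estimate $I$, repeatedly choose an untested edge of $Z$ with no endpoint known to be covered, and query both endpoints. Each test disqualifies at most two other edges of $Z$. By $(*)$, $I$ stochastically dominates $\operatorname{Bin}(\lceil|Z|/3\rceil,\eta^2)$. A variable $J\sim\operatorname{Bin}(N,p)$ satisfies $\mathbb E\frac1{(J+1)(J+2)}\le\frac1{p^2(N+1)(N+2)}$. Thus $\mathbb E(1+I)^{-2}\le C(1+|Z|)^{-2}$.

By Cauchy–Schwarz and $1+|Z|\le2b$, (7) is at most $C\mu(Z)b/(1+|Z|)$. Finally, regard an insertion as a reversed deletion, and split a slide at $Z\cap Z'$ into two deletions. Each deletion arises from at most $4\Delta$ directed slides. The lemma follows. ∎

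**Proposition 7.** For $\mu=\mu_{G,k}$ and every $f$,
$$\operatorname{Ent}_\mu(f^2)\le C\sum_{Z\ne\emptyset}\mu(Z)\Big(1+k-|Z|+\frac m{|Z|}\Big)|\nabla f|^2(Z).$$

*Proof.* Reveal the edge indicators of $Z\sim\mu$ in uniformly random order, and apply the chain rule for entropy. When $u$ edges remain unrevealed, they form a uniform $u$-set $U$. The conditional law of $Z\cap U$ is $\mu_{H,b}$, where $H$ consists of the edges of $U$ that are free for $Z\setminus U$, and $b=k-|Z\setminus U|$. There is no contribution if $b=0$ or if the next edge is outside $H$.

Let $b\ge1$ and $e\in E(H)$. Deleting $e$ shows that $1-p_e\ge1/(1+\lambda)$. Let $q_j$ be the $\mu_{H,b}$-probability that the matching has size $j$ and $e$ is free. Then
$$\sum_{j\le b}q_j\ge\eta^2,\qquad q_b\le\frac{\lambda u}bq_{b-1},\qquad p_e=\lambda\sum_{j<b}q_j.$$
Hence $p_e\ge\eta^2/(1+u/b)$.

By (F2), revealing $e$ contributes at most $C(1+u/b)\,p_e(1-p_e)(\partial_ef)^2$. The next edge is uniform in $U$, so Lemma 6 gives
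$$\operatorname{Ent}_\mu(f^2)\le C\sum_Z\mu(Z)\sum_{g\in Z}(f(Z)-f(Z-g))^2\sum_{u=1}^m\frac1u\,\mathbb E_U\Big[\mathbf 1_{g\in U}\frac{b+u}{|Z\cap U|}\Big].$$
Since $b=k-|Z|+|Z\cap U|$ and $\Pr(g\in U)=u/m$, the terms containing $b$ sum to at most $1+k-|Z|$. By symmetry among the edges of $Z$, we have $\mathbb E_U[\mathbf 1_{g\in U}/|Z\cap U|]\le1/|Z|$. So the terms containing $u$ sum to at most $m/|Z|$. ∎

## 5. The heat-bath walk

In Sections 5 and 6 we assume $k\le(1-\delta)m^*$. The symbols $C$ and $1/c$, with or without subscripts, now denote positive quantities bounded by $\Delta^{O_\delta(1)}$.

### Two easy cases

Suppose $m>16\Delta k$. We use a coupling as in [BD]. Label the edges of two matchings by $1,\dots,k$, and let $d$ count the labels at which they differ. Update the same label in both. For $P$ use the same proposal. For $Q$ use the same sequence of uniform proposals, each copy taking the first one it can accept.

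After the deletions, at least $m-4\Delta k\ge3m/4$ edges are free in both copies. At most $4\Delta d\le dm/(4k)$ are free in exactly one. So a chosen disagreement disappears with probability at least $3/4$, and a chosen agreement is lost with probability at most $d/(3k)$. The expectation of $d$ contracts by a factor $1-5/(12k)$, which proves Theorem 1 in this case.

Suppose next that $m\le16\Delta k$ and $k<C_0$. Then Theorem 1 follows from Theorem 3, Lemma 4, (F1) and $\mathcal E_P\le\mathcal E_Q$. From now on we therefore assume
$$m\le16\Delta k,\qquad k\ge C_0,\tag{8}$$
where $C_0$ is chosen last and is sufficiently large. In particular, $G$ has at most $Ck$ paths with between $1$ and $2L+1$ edges.

### The log-Sobolev inequality

**Proposition 8.** Under (8), $\operatorname{Ent}_\pi(f^2)\le Ck\,\mathcal E_Q(f)$ for every $f:\mathcal M_k\to\mathbb R$.

*Proof.* Extend $f$ to $\mathcal M_{k+1}$ as in Section 2. For $j=k-1,k-2,\dots,0$ and $S\in\mathcal M_j$, define $f(S)$ to be the average of $f(S\oplus R)$ over all short paths $R$ for $S$. For $0\le j\le k$ put
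$$A_j=\sum_{S\in\mathcal M_j}\ \sum_{R\text{ short for }S}(f(S\oplus R)-f(S))^2.$$

An augmentation along a short path can be performed by at most $L$ slides and one insertion. Any one of these moves determines $R$ up to $C$ choices, and then determines $S$. Thus (2) and (8) give
$$A_k\le C(A+B)\le CkN_k\,\mathcal E_Q(f).\tag{9}$$

Now fix $S\in\mathcal M_j$ with $j<k$. Write $R\perp R'$ if two short paths for $S$ are vertex-disjoint. By Lemma 4 and (8), for any two short paths there are at least $\gamma k/2$ short paths disjoint from both. Express the variance as an average over pairs, and compare each pair through a uniform such third path. This gives
$$\begin{aligned}\sum_R(f(S\oplus R)-f(S))^2&\le\frac4{\gamma k}\sum_{R\perp R'}(f(S\oplus R)-f(S\oplus R'))^2\\&\le\frac{16}{\gamma k}\sum_{R\perp R'}(f(S\oplus R\oplus R')-f(S\oplus R))^2,\end{aligned}$$
where the sums are over ordered pairs.

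Here $R'$ is short for $S\oplus R$. As $S$ varies, each pair $(S\oplus R,R')$ arises from at most $Ck$ choices of $R$. Hence $A_j\le C_1A_{j+1}$ for some $C_1\ge1$.

Apply Proposition 7 with $\lambda=2C_1$. The chain rule gives $\operatorname{Ent}_\mu(f^2)\ge\mu(\mathcal M_k)\operatorname{Ent}_\pi(f^2)$. For $1\le j\le k$ we have $m/j\le16\Delta(1+k-j)$ and $\sum_{Z\in\mathcal M_j}|\nabla f|^2(Z)\le A_{j-1}$. Cancelling the normalizing constant of $\mu$, we obtain
$$\lambda^kN_k\operatorname{Ent}_\pi(f^2)\le C\sum_{j=1}^k\lambda^j(1+k-j)A_{j-1}\le CC_1\lambda^kA_k\sum_{i\ge0}(1+i)2^{-i}.$$
Now use (9). ∎

**Proof of Theorem 1(b).** Let $M\sim\pi$, and obtain $S$ by deleting a uniform edge of $M$. For a density $f$ we have $Qf(M)=\mathbb E[\bar f_S\mid M]$. Convexity, the chain rule, (F2), (1) and Proposition 8 give
$$\operatorname{Ent}(Qf)\le\operatorname{Ent}f-\mathbb E\operatorname{Ent}(f\mid S)\le\operatorname{Ent}f-\mathcal E_Q(\sqrt f)\le(1-c/k)\operatorname{Ent}f.$$
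The initial entropy is at most $\log N_k\le m$. Pinsker's inequality finishes the proof. ∎

## 6. The down-up walk

Call a step of $P$ *legal* if $e'$ is free for $M-e$; this includes $e'=e$. We have
$$F(M)+1\le F(M-e)\le F(M)+2\Delta-1.$$
So a step from $M$ is legal with probability at least $(F(M)+1)/m$.

Let $M_t$ be the state after $t$ legal steps. A step of the chain $(M_t)$ consists of two *operations*. First an edge is deleted, each edge having probability between $1/(2\Delta k)$ and $2\Delta/k$. Then a uniform free edge is inserted. Put
$$\phi(T)=k(T/k)^L.$$

**Lemma 9.** There are $c_0,c,C$ such that, for every $M_0$ and every integer $1\le T\le c_0k$,
$$\Pr\big(F(M_t)<c\,\phi(T)\text{ for some }t\in[T,2T]\big)\le Ce^{-c\phi(T)}.$$

*Proof.* Write $\phi=\phi(T)$, and note that $\phi\le T$.

**A stable count of free edges.** Let $\kappa(S)$ be the least size of a maximal matching in the graph of free edges of $S$. This quantity is additive over components, and $\kappa\le F\le2\Delta\kappa$. For $e\in S$,
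$$\kappa(S)\le\kappa(S-e)\le\kappa(S)+1.$$
For the upper bound, add $e$ to an optimal maximal matching for $S$. For the lower bound, take an optimal one for $S-e$ and discard its edges meeting $e$. Each discarded edge releases at most one vertex outside $e$, so greedy completion adds no more edges than were discarded.

Call $e\in S$ *crowded* if an endpoint of $e$ is adjacent to a vertex of a free edge. Deleting an uncrowded edge creates a new component of free edges, so it increases $\kappa$ by one. Thus a step lowers $\kappa$ by at most one, and only if its deletion is crowded. There are at most $4\Delta^2\kappa$ crowded edges, so a deletion is crowded with probability at most $8\Delta^3\kappa/k$.

**Sites.** By Lemma 4 and greedy selection, $M_0$ has at least $2c_2k$ short paths at pairwise distance at least 6, where $c_2\le1$. A step destroys at most $2\Delta$ free edges. So if $F(M_0)\ge c_2k/2$, the lemma holds for $c_0\le c_2/(16\Delta)$.

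Assume then that $F(M_0)<c_2k/2$. Let $V_i(R)$ be the set of vertices within distance $i$ of a path $R$. For at least $c_2k$ of the selected paths, no free edge meets $V_1(R)$. Call these paths *sites*.

List the edges of a site as $g_1,e_1,g_2,\dots,e_\ell,g_{\ell+1}$, where $e_i\in M_0$ and $1\le\ell\le L$. Its *schedule* is:
$$\text{delete }e_1,\ \text{insert }g_1,\ \text{delete }e_2,\ \text{insert }g_2,\ \dots$$
An operation *concerns* the site if it deletes an edge meeting $V_2(R)$ or inserts an edge meeting $R$. If that operation is the next one on the schedule, the site *advances*. Otherwise it *fails*.

Every site starts at stage 0, and an advance raises its stage by one, with the following exception. If some free edge meets $V_1(R)$ just after a scheduled insertion, the site *succeeds* instead. We stop tracking a site when it fails or succeeds. Inserting $g_\ell$ leaves $g_{\ell+1}$ free, so no site reaches stage $2L$.

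By induction on the operations, tracked sites have these properties.

* At an even stage, no free edge meets $V_1(R)$.
* At stage $2i-1$, the edges $e_i$ and $g_i$ are free, and every free edge meeting $V_1(R)$ meets $e_i$.

So just before a success, the free edges meeting $e_i$ form a component that contributes exactly one to $\kappa$. An edge of this component survives the insertion. Hence a successful insertion does not lower $\kappa$, and
$$\kappa(M_t)\ge\#\{\text{successes by step }t\}-\#\{\text{crowded deletions by step }t\}.\tag{10}$$

**Counting processes.** If $\xi$ counts operations of some type, let $\hat\xi$ be the running sum of their conditional probabilities. Both $e^{\xi-2\hat\xi}$ and $e^{\hat\xi/2-\xi}$ are supermartingales. By the maximal inequality, with probability at least $1-2e^{-x}$,
$$\hat\xi/2-x\le\xi\le2\hat\xi+x\quad\text{at all times.}\tag{11}$$

Each operation concerns at most one site. Let $a_j$ count the advances from stage $j$, including successes. Let $d_j$ count all departures from stage $j$. Suppose $w$ sites are currently at stage $j$.

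* If $j$ is even, a deletion causes an advance with probability at least $w/(2\Delta k)$, and a departure with probability at most $Cw/k$. An insertion causes no departure.
* If $j$ is odd, an insertion among $F$ free edges causes an advance with probability $w/F$, and a departure with probability at most $2\Delta w/F$. The following deletion causes a departure with probability at most $Cw/k$. Since $F\le m\le16\Delta k$, this is at most $16\Delta Cw/F$.

Thus $\hat d_j\le C\hat a_j$ at the end of every step.

Put $\theta=\lceil c_3\phi\rceil\le T$, where $c_3\le1/(2L)$ is chosen below. We may assume $\phi\ge1/c_3$, since otherwise the lemma is trivial for suitable $c,C$. Let $\Lambda$ count the crowded deletions made from states with $\kappa\le\theta$.

With probability at least $1-Ce^{-\theta/4}$, (11) holds with $x=\theta/4$ for $\Lambda$ and for all $a_j,d_j$. Work on this event. For $c_0\le1/(128\Delta^3)$ we have $\hat\Lambda\le\theta/8$ up to step $2T$, and hence $\Lambda\le\theta/2$.

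**The count reaches $\theta$.** Suppose that $\kappa(M_t)<\theta$ for all $t\le T$. By (10), there are at most $3\theta/2$ successes by step $T$. Each insertion up to step $T$ chooses among at most $2\Delta\theta\le2\Delta T$ edges.

Let $t_j=j\lfloor T/(2L)\rfloor$, and let $s_j$ count the sites that have reached stage $j$ by step $t_j$. Put $p_j=T/k$ for even $j$ and $p_j=1$ for odd $j$. We claim that at step $t_{j+1}$,
$$\hat a_j\ge cp_js_j-x.$$
If at least half of these $s_j$ sites have departed by then, this follows from (11) and $\hat d_j\le C\hat a_j$. Otherwise at least $s_j/2$ sites wait at stage $j$ throughout $\lfloor T/(2L)\rfloor\ge T/(4L)$ steps, and the claim follows from the advance probabilities above.

Apply (11) to $a_j$ and subtract the successes. This gives
$$s_{j+1}\ge c_4p_js_j-2\theta,$$
where $c_4\le1$ does not depend on $c_3$. Since $s_0\ge c_2k$, iteration yields $s_{2L}\ge c_4^{2L}c_2\phi-4L\theta$. Choose $c_3=c_4^{2L}c_2/(16L)$. Then $\theta\le2c_3\phi$ gives $s_{2L}>0$, a contradiction.

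So $\kappa$ reaches $\theta$ by step $T$. The quantity $\min(\kappa,\theta)$ drops only at steps counted by $\Lambda$. Therefore $F(M_t)\ge\kappa(M_t)\ge\theta/2$ for all $t\in[T,2T]$. ∎

### Proof of Theorem 1(a)

Put $u=\log(1/\varepsilon)\ge1$ and $T_*=\lfloor c_0k\rfloor$. First assume $u\le c_6k$, where $c_6\le1$ is chosen below.

**The time taken by $T_*$ legal steps.** Let $\sigma$ be the time of the $T_*$-th legal step of $P$. Put $T_0=\lceil k(C_2u/k)^{1/L}\rceil$, so that $\phi(2^iT_0)\ge2^iC_2u$. Apply Lemma 9 to every $T=2^iT_0\le T_*$. For large enough $C_2$, with probability at least $1-\varepsilon/8$,
$$F(M_t)\ge c\,\phi(t)\quad\text{for all }T_0\le t\le T_*.$$

Given $(M_t)$, the time $\sigma$ is a sum of independent geometric variables with means $\tau_t\le m/(1+F(M_t))$, for $0\le t<T_*$. On the event above,
$$\sum_t\tau_t\le mT_0+Cm\sum_{t=T_0}^{T_*}\frac1{\phi(t)}\le Cm(T_0+\log k).$$
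Indeed, the inner sum is at most $1+\log k$ if $L=1$, and at most $2T_0/\phi(T_0)\le2T_0$ if $L\ge2$.

A geometric variable $\zeta$ with mean $\tau\le m$ satisfies $\mathbb Ee^{\zeta/(2m)}\le(1-\frac\tau{2m})^{-1}\le e^{\tau/m}$. Markov's inequality now gives $\Pr(\sigma>t')\le\varepsilon/4$ for a deterministic time
$$t'\le Cm(T_0+\log k+u)\le C\big(k\log(k/\varepsilon)+k^{2-1/L}u^{1/L}\big).$$

**Entropy decay after time $t'$.** Call $M$ *poor* if $F(M)<c_5k$. Since $\phi(T_*)\ge ck$, Lemma 9 and the Markov property show that, for suitable $c_5$,
$$\Pr(M_j\text{ is poor})\le Ce^{-ck}\quad\text{for every }j\ge T_*.$$

Let $\nu_t$ be the law of the walk $P$ at time $t'+t$, conditioned on $\sigma\le t'$, and let $f_t=\nu_t/\pi$. Then $f_{t+1}=Pf_t$. On the conditioning event, the state at time $t'+t$ is $M_j$ for some $T_*\le j\le t'+t$. Hence
$$\nu_t(\text{poor})\le C(t'+t)e^{-ck}.$$

Put $g=\sqrt{f_t}$. If $M\ne M'$ are not both poor, then $Q(M,M')\le CP(M,M')$. If both are poor, use $(g(M)-g(M'))^2\le f_t(M)+f_t(M')$. This gives
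$$\mathcal E_Q(g)\le C\mathcal E_P(g)+\nu_t(\text{poor}).$$

A proposal $e'\in M$ never moves the walk, so $P(M,M)\ge k/m\ge1/(16\Delta)$. As in [Mi], (F2) gives
$$\operatorname{Ent}f_t-\operatorname{Ent}f_{t+1}=\mathbb E_{M\sim\pi}\operatorname{Ent}_{P(M,\cdot)}f_t\ge\mathbb E_{M\sim\pi}\operatorname{Var}_{P(M,\cdot)}g\ge\frac{2k}m\mathcal E_P(g).$$
Together with Proposition 8, these inequalities yield
$$\operatorname{Ent}f_{t+1}\le(1-c/k)\operatorname{Ent}f_t+C(t'+t)e^{-ck}.$$

Take $t''=\lceil Ck\log(k/\varepsilon)\rceil$. We have $\operatorname{Ent}f_0\le m$ and $t'+t''\le Ck^2$. Therefore
$$\operatorname{Ent}f_{t''}\le\varepsilon^2/4+Ck^3e^{-ck}\le\varepsilon^2/2,$$
provided $c_6$ is small and $C_0$ is large. By Pinsker's inequality, $\nu_{t''}$ is within $\varepsilon/2$ of $\pi$. Removing the conditioning costs at most $\varepsilon/4$. This proves the mixing bound when $u\le c_6k$.

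**Smaller $\varepsilon$.** The case $u=c_6k$ gives $d(t)\le e^{-c_6k}$ for some $t\le Ck^2$. By (F1), $d(jt)\le e^{-jc_6k/2}$ for every $j\ge1$. Hence $t_{\rm mix}(P,\varepsilon)\le Cku$ when $u>c_6k$. Letting $j\to\infty$ in $\lambda_2^{jt}\le2d(jt)$ gives $t_{\rm rel}(P)\le Ck$. ∎

## 7. Proof of Theorem 2

In each construction we add isolated vertices to reach exactly $n$ vertices.

**(a)** Here $L\ge2$ and $(L+1)\delta\le1$. Let $G$ consist of $r$ disjoint paths with $2L+1$ edges each, and let $k=Lr$. Then $m^*=(L+1)r$, so $k\le(1-\delta)m^*$. Start from the even-numbered edges of every path. This matching has no free edge.

Let $\mathcal A$ be the set of matchings with exactly $L$ edges in each path. Let $a$ be the number of $L$-edge matchings of one path. A pair of paths has at least $a^2+2$ matchings of size $2L$. Thus $\pi(\mathcal A)\le(a^2/(a^2+2))^{\lfloor r/2\rfloor}=o(1)$.

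While there is no free edge, a legal proposal $e'$ must meet $e$, so the walk stays in $\mathcal A$. During this period, each step changes a given path with probability at most $1/r^2$.

If a path holds $L$ matching edges and has a free edge, then all $L$ of them are odd-numbered. Reaching such a state requires at least $L$ changes to that path. So a free edge appears within $t$ steps with probability at most $r(t/r^2)^L$. For $t\le\frac12r^{2-1/L}$ this is at most $1/4$, and hence $d(t)\ge3/4-o(1)$.

**(b)** Take $r$ disjoint edges and $k=\lfloor\min(1-\delta,\frac12)r\rfloor$. Both chains are lazy Bernoulli–Laplace walks. The function $\psi(M)=|M\cap M_0|-k^2/r$ is an eigenfunction of each, with eigenvalue $1-\omega$. Here $\omega=1/k$ for $P$, and $\omega=r/(k(r-k+1))\le2/k$ for $Q$.

The function $\psi$ changes by at most one per step, and $\psi(M_0)\ge k/2$. Wilson's bound [LP, Chapter 13] gives
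$$t_{\rm mix}\ge\frac{\log(\omega\psi(M_0)^2/2)}{-2\log(1-\omega)}=\Omega(k\log k).$$

**(c)** Put $\ell=\lceil1/\delta\rceil-2\ge1$. Let $H$ have vertex classes $U_0,V_0,\dots,U_\ell,V_\ell$, each of size $d$. Join $U_i$ to $V_i$ by a perfect matching. For $1\le i\le\ell$, join $V_{i-1}$ to $U_i$ completely.

Let $G$ be the disjoint union of $H$ and a 4-cycle, and let $k=\lfloor(1-\delta)m^*(G)\rfloor$. Write $k-2=(\ell+1)d-t$. Since $(\ell+1)\delta<1$, we have $d-t=\Theta_\delta(d)$.

All neighbours of $U_0\cup\dots\cup U_{i-1}$ lie in $V_0\cup\dots\cup V_{i-1}$. So a matching with $j$ edges between $V_{i-1}$ and $U_i$ leaves at least $j$ vertices of $U_0\cup\dots\cup U_{i-1}$ uncovered. A matching of size $k-2$ in $H$ therefore has at most $t$ edges in each complete layer. Hence
$$N_{k-2}(H)\le e^{O_\delta(d)}d^{\ell t},\qquad N_{\ell d}(H)\ge(d!)^\ell\ge(d/e)^{\ell d}.$$
By (F4),
$$\frac{N_k(H)}{N_{k-1}(H)}\le\frac{N_{k-1}(H)}{N_{k-2}(H)}\le\Big(\frac{N_{k-2}(H)}{N_{\ell d}(H)}\Big)^{1/(d-t)}=O_\delta(d^{-\ell}).$$

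Fix two opposite edges of the 4-cycle, and let $\mathcal A$ be the set of $k$-matchings containing at least one of them. By symmetry $\pi(\mathcal A)\le1/2$. Also $|\mathcal A|\ge N_{k-2}(H)$.

To leave $\mathcal A$, a matching must have exactly one edge in the 4-cycle, and must either slide it or move it into $H$. There are $4N_{k-1}(H)+2kN_k(H)$ such transitions. Since $km=\Theta_\delta(d^3)$, the bottleneck ratio of $\mathcal A$ satisfies
$$\Phi(\mathcal A)\le\frac{4N_{k-1}(H)+2kN_k(H)}{km\,N_{k-2}(H)}=O_\delta(d^{-\ell-3}).$$
The standard bound $t_{\rm mix}\ge1/(4\Phi(\mathcal A))$ [LP, Chapter 7] completes the proof. ∎
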